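# Hamilton cycles in vertex-transitive graphs of order kp for large primes p

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Du and Zhou [1] proved that every connected vertex-transitive graph of order 6p, with p prime, is Hamiltonian, except for the truncated Petersen graph. The best related results are the following.

- Apart from the known small exceptions, Hamiltonicity holds for orders 4p [2], pq [3], 10p [4] and all prime powers [5].
- For order 2pq it is known for primitive graphs [6], for graphs with a transitive group having a normal subgroup with orbits of prime length [7], and for most quasiprimitive graphs [8].
- For Cayley graphs it is known for orders kp with k < 48 [9], and for products of three or four distinct primes [10, 11].

To my knowledge, 4, 6 and 10 are the only composite k for which order kp has been settled for infinitely many primes p. We give results for all k.

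**Theorem 1.** For every k there is p₀(k) with the following property. Let p ≥ p₀(k) be prime, and let X be a connected vertex-transitive graph of order kp. Then X is Hamiltonian in each of these cases:

- (a) k is a product of two primes, not necessarily distinct;
- (b) gcd(k, p−1) = 1;
- (c) gcd(k, (p−1)/2) = 1 and X is not bipartite;
- (d) Aut X is not p-solvable.

Part (a) extends the 6p and 10p theorems, for large p, to every order pqr. This includes 9p, 14p, 15p, 21p and 25p. By Dirichlet's theorem, (b) settles order kp for a positive proportion of primes, for every odd k. Part (c) does the same for non-bipartite graphs and every k. Part (d) covers all quasiprimitive graphs with k > 1.

The main step is the following theorem. It does not assume that any quotient of order k is Hamiltonian.

**Theorem 2.** Fix k and let p be a sufficiently large prime. Let X be a connected graph of order kp, let G ≤ Aut X be transitive, and let K ⊴ G. Suppose G/K acts regularly on the K-orbits. Suppose also that either G/K has order p, or G/K is dihedral of order 2p and X is not bipartite. Then X is Hamiltonian.

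In particular, for every finite group H and all large p, every connected Cayley graph of H × Z_p is Hamiltonian. Morris [12] proved this for H = A₅ and p ≡ 1 (mod 30).

The proof gives no explicit p₀(k), so it does not replace [1] for small p. It uses neither computation nor the classification of finite simple groups. It borrows several classical ideas: lifting cycles by voltages, Brauer diagrams, sliding puzzles, Rankin's parity argument, and the eigenvalue multiplicity argument of Sarnak–Xue and Gowers.

We quote the following results.

- **[13]** For α > 0, every sufficiently large connected vertex-transitive graph of order n and valency at least αn is Hamiltonian.
- **[14]** A finite group with a faithful complex representation of degree less than (p−1)/2 has a normal Sylow p-subgroup.
- **[15]** A connected graph of order at least 3, with a transitive group whose commutator subgroup is cyclic of prime-power order, is Hamiltonian or is the Petersen graph.
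- **[10]** Connected Cayley graphs whose order is a product of three distinct primes are Hamiltonian.
- **[16]** Connected Cayley graphs of valency at least 3 on abelian groups of odd order are Hamilton-connected.
- **[17]** If gcd(n,w) = 1, the generalized Petersen graph GP(n,w) is Hamiltonian unless n ≡ 5 (mod 6) and either w ≡ ±2 or 2w ≡ ±1 (mod n).

Throughout, k is fixed and p is large.

## 2. Reduction

Let X be as in Theorem 1 and put G = Aut X. By [13] we may assume that the valency d is less than p. An element of order p fixing a vertex would then fix its neighbours, and hence every vertex. So a Sylow p-subgroup P = ⟨ρ⟩ has order p and is semiregular. Section 3 treats the case where G is not p-solvable, which proves (d).

Suppose G is p-solvable, and put K = O_{p′}(G). By the Hall–Higman lemma, KP/K is normal and self-centralizing in G/K. Thus G/K ≤ AGL(1,p). Call the K-orbits *fibres* and the KP-orbits *layers*. Each layer consists of p fibres. The cyclic group G/KP is transitive on the layers, so their number ℓ divides gcd(k, p−1).

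If ℓ = 1, Theorem 2 applies to KP. This gives (b).

In case (c) we have ℓ ≤ 2. If ℓ = 2, then (p−1)/2 is odd, so the involution of G/KP exchanges the two layers. Theorem 2 applies to the preimage of the subgroup it generates. This gives (c).

In case (a), if ℓ = k then K = 1 and [15] applies. The remaining possibility is that ℓ and the fibre size are both prime. It is treated in Section 5.

## 3. Groups that are not p-solvable

Assume |P| = p and G is not p-solvable. If ρ acts nontrivially on an eigenspace of X, then the group induced there is not p-solvable. By [14] that eigenspace has dimension at least (p−1)/2. The other eigenspaces have total dimension at most k.

Hence X has at most 4k distinct eigenvalues. Its diameter is therefore less than 4k, and so d ≥ p^{1/(4k)}. The squares of the eigenvalues sum to kpd. So every eigenvalue on whose eigenspace ρ acts nontrivially has modulus at most √(3kd).

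Write the vertices as (i,x), with 1 ≤ i ≤ k and ρ(i,x) = (i,x+1). Put S_ij = {x : (i,0) ∼ (j,x)}. For a nontrivial character χ of Z_p, the matrix with entries Σ_{x∈S_ij} χ(x) represents the adjacency operator on an eigenspace of ρ. Its entries therefore have modulus at most √(3kd).

Call S_ij *heavy* if |S_ij| ≥ d/k². Averaging over a translate of a heavy set is an operator J + N on functions on Z_p, where J projects onto the constants and ‖N‖ ≤ η = O_k(p^{−1/(8k)}).

Birkhoff's theorem, applied to (|S_ij|/d), gives a permutation π with every S_{i,πi} heavy. Choose a_i ∈ S_{i,πi} with nonzero sum along each cycle of π, and put

f(i,x) = (πi, x+a_i).

The permutation f has at most k cycles, which we call *circles*. Give each circle length 1. Then ρ rotates each circle, and its orbits are equally spaced.

Write v → v′ if v ∼ f(v′). To *switch* along a directed cycle v₁ → … → v_m → v₁, redefine the successor of v_j to be f(v_{j+1}). The result is again a permutation sending each vertex to a neighbour. Our aim is a cyclic permutation of this kind.

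The relation → from orbit i to orbit i, or to orbit π⁻²i, is given by a heavy set. Call these *heavy steps*.

**Lemma 3.** Fix m ≥ 9k and α > 0. For j ∈ Z_m, let (v_j,v′_j) satisfy v_j = v′_j or v_j → v′_j. Suppose there is a heavy step from the orbit of v′_j to that of v_{j+1}. For large p there are ρ_j ∈ P, each moving every vertex by at most α, such that ρ_j v′_j → ρ_{j+1} v_{j+1} for all j.

*Proof.* By pigeonhole, the set B of those z for which ρ^z moves every vertex by at most α has density b ≥ ⌈1/α⌉^{−k}. The number of solutions is a positive multiple of tr ∏_j 1_B(J+N_j), where 1_B is multiplication by the indicator of B.

Expand the product. The term containing no N_j has trace b^m. Each mixed term has rank at most one, so its trace has modulus at most η. The last term has trace of modulus at most pη^m = o(1). So the total is positive. ∎

**Linking the circles.** Call the union of the orbits in a cycle of π² a *part*. Each circle consists of one or two parts, and heavy steps connect all orbits in a part. The digraph → is regular, so every arc of its quotient on the parts lies on a directed cycle.

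For every two circles joined by an edge, choose a directed cycle of parts using an arc between them. Represent each arc of this cycle by a pair v → v′. If v and v′ lie on the same circle, then the adjacent vertices v and f(v′) lie in the same part. Exchanging their roles if necessary, we may assume that v′ is ahead of v by less than 1/2.

Join consecutive pairs by heavy steps through single vertices. Use at least one single vertex between pairs, and at least 9k terms for each cycle. There are boundedly many terms, and each may be rotated independently by P. So for some α = α(k) we can arrange that vertices of different terms on the same circle are at least 3α apart. Apply Lemma 3 and switch along all the resulting cycles.

The circles are now cut into boundedly many arcs. All have length at least α, except possibly an arc from v to v′ for one of the pairs. Such an arc is followed, in the new permutation, by a long arc. Thus every new cycle contains a long arc, and any two circles joined by an edge have long arcs in a common cycle.

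**Merging.** Suppose two cycles contain long arcs of the same circle. Put m = 10k. Choose well-separated vertices of one orbit, with v₁ inside the first arc and v₂,…,v_m in order inside the second. Perturb them by Lemma 3, with a smaller α, and switch. The new permutation visits them in the order

v₁, v₃, …, v_{m−1}, v₂, v₄, …, v_m,

so the two cycles merge.

Only boundedly many merges occur, so the long arcs keep lengths bounded below in terms of k. At the end, all long arcs of any one circle lie in one cycle. Since X is connected, only one cycle remains. This proves Theorem 1(d).

## 4. Proof of Theorem 2

### 4.1 A periodic cover

Again call the K-orbits fibres. They have size at most k, so p does not divide |K|. Let ρ ∈ G have order p. Label the fibres (ε,x), where x ∈ Z_p and the layer ε lies in {0} or {0,1}. Do this so that ρ adds 1 to x, and each element of G acts as (ε,x) ↦ (ε,c+x) or (1−ε,c−x).

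Each G-orbit of edges has a *voltage* β. Its edges join (ε,x) to (ε,x±β), or join (0,x) to (1,x+β).

We may delete all but k+1 edge orbits, keeping X connected and keeping an edge inside a layer. Indeed, k−1 orbits supply a spanning tree of X/⟨ρ⟩, and one more connects its p lifts. The edge inside a layer is our only use of non-bipartiteness.

Suppose there are counterexamples for infinitely many p. Each is a Z_p-cover of a bounded multigraph on a k-set Y, with voltages among ±β₁,…,±β_m. Pass to a subsequence on which this description is constant apart from the values of the β_j. By diagonalization, assume also that each integer relation among the β_j holds for all large p or fails for all large p.

Let A be Z^m modulo the relations that hold. It is torsion-free, so we regard it as a Euclidean lattice. For large p there is a surjection φ_p: A → Z_p, and it is injective on any prescribed finite set once p is large enough.

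Let X̃ be the corresponding A-cover, with vertex set Y × A. It does not depend on p, and X = X̃/ker φ_p. From now on, "X is Hamiltonian" means for all large p in our sequence. Proving this gives the required contradiction.

We may also write the vertices of X̃ as (v,a), with v ∈ X in a fibre (ε,φ_p(a)). Consider the maps (v,a) ↦ (gv,c±a), where g ∈ G acts on fibre coordinates by x ↦ φ_p(c)±x. They form a transitive group G̃ of automorphisms of X̃. This group contains K and the translations by A, and ker φ_p commutes with K.

Arrange the fibres of X̃ into two-way infinite sequences, called *columns*, as follows.

- **Type I.** Some edge inside a layer has nonzero voltage. Let s be a longest such voltage. The columns are the sequences (ε,a+is), i ∈ Z.
- **Type II.** Otherwise there are two layers and there are edges inside fibres. By connectivity, at least two voltages occur between the layers. Choose two of them, β and β′, with s = β−β′ longest. The columns are …, (0,a), (1,a+β), (0,a+s), (1,a+s+β), ….

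By maximality of s, an edge within a column lies in a fibre or joins consecutive fibres. Call edges between consecutive fibres *longitudinal*, and call all other edges of X̃ *rungs*. The group G̃ permutes the columns. Each of its elements preserves all their directions or reverses them all.

Consecutive fibres span a regular bipartite graph. Choose perfect matchings in these graphs A-invariantly. Their union F consists of double rays, called *strands*. Let Ω be the set of strands. Write x_i for the vertex of strand x at *time* i, with time increasing to the right. The origin of time in each column may be chosen freely.

Some positive multiple τ of s maps every strand to itself. The image F_p of F is a 2-factor of X, and its cycles correspond to the A-orbits on Ω. Call a set of strands *full* if it meets every A-orbit. The strands in any component of X̃ form a full set.

### 4.2 Diagrams

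A *diagram* is a pairing of the left and right ends of all strands, in which all but finitely many strands have their own two ends paired. The remaining strands form its *support*. A pair of left ends is a *cap*, and a pair of right ends is a *cup*. A diagram with neither is a permutation of Ω. For r = {x,y}, let e_r = e_{xy} have cap r, cup r and support r.

A diagram is *realizable* if it is the pairing given by a spanning union of disjoint double rays in X̃ that differs from F in finitely many edges. Using τ, we can place one realization to the right of another. So a concatenation of realizable diagrams is realizable, provided it creates no closed loop. In particular, the realizable permutations form a group.

Fix finitely many realizable diagrams. For large p, any bounded sequence of them can be *applied* in X, each to the right of the previous one. The effect of each on the current 2-factor is to cut each strand of its support once and rejoin the ends as prescribed. Every argument below uses boundedly many diagrams, from a finite list depending only on X̃.

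*Colour* each strand under consideration by the cycle containing it just to the right of the changes made so far. If Ω₀ is finite and full, then initially every cycle occurs as a colour on Ω₀. This remains true after any first diagram supported in Ω₀, because every arc of a cut cycle starts at a right end. It also remains true whenever cycles are merged.

Both e_{xy} and the transposition (x y) merge the cycles of x and y when these are different. This proves the next lemma.

**Lemma 4.** Suppose a connected graph on a full set of strands has e_{xy} or (x y) realizable for each edge xy. Then X is Hamiltonian. ∎

A diagram with exactly one cap r and one cup t is a bijection Ω∖r → Ω∖t. Write **r ⇒ t** if some such diagram is realizable.

Call two pairs *adjacent* if they share exactly one strand. For adjacent r = {x,y} and t = {y,z}, the *slide* [r,t] is the bijection Ω∖r → Ω∖t that sends z to x and fixes everything else. As a diagram, it is e_r followed by e_t.

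Suppose f realizes r ⇒ t, g realizes r′ ⇒ t′, and t is adjacent to r′. Their concatenation has no loop and equals g∘[t,r′]∘f. Thus

(1) if r ⇒ t, r′ ⇒ t′, and t is adjacent to r′, then r ⇒ t′.

The following observation turns an uncontrolled modification into an exact one.

**Lemma 5.** If r and t are adjacent and r ⇒ t, then [r,t] is realizable.

*Proof.* Let f realize r ⇒ t. The permutation h = [t,r]∘f of Ω∖r has finite support, so it has finite order n. Concatenating n copies of f gives f∘h^{n−1} = [t,r]⁻¹ = [r,t]. ∎

Call a graph R on strands *sliding* if r ⇒ t for all adjacent edges r,t. In that case, the composite of the slides along any walk of odd length in the line graph of R is realizable. To see this, concatenate the first, third, fifth, … slides.

If R is bipartite, a *turn* is a diagram with caps x¹y¹,…,xⁿyⁿ and cups y¹x²,…,yⁿx¹, supported on these 2n strands. Here n ≥ 1, the xⁱ lie on one side of R, and the yⁱ lie on the other.

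**Lemma 6.** Let R be a connected sliding graph on a full set of strands. Then X is Hamiltonian in either of these cases:

1. R is not bipartite.
2. R is bipartite and 2-connected, with minimum degree at least 3. In addition, some turn is realizable, or some permutation of V(R) moving a vertex to the other side is realizable.

*Proof.* (1) Sliding once round a cycle of odd length n rotates the other n−2 vertices of the cycle. Going round n−2 times is therefore a walk of odd length with trivial composite. Walk to this cycle from any edge r, go round n−2 times, and walk back. This realizes e_r, so Lemma 4 applies.

(2) Fix an edge r. For z,w ∉ r, write z ≈ w if e_r(z w) is realizable.

*Claim.* Any two vertices outside r on the same side are joined by a ≈-chain.

Suppose a path starts with the edge r, ends with an edge uv, and avoids two neighbours z,w of v. The slides along uv, vz, vw, vu compose to (z w). Conjugating by the slides along the path gives z ≈ w.

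We show that N(v)∖r is ≈-connected for every v. If v is in r or adjacent to r, the preceding paragraph gives this directly. Otherwise, take a shortest path from r to v, arriving from u. It shows that any two vertices of N(v)∖{u} are related. A shortest path in R−u does the same for N(v)∖{u′}, for some u′ ≠ u. These two sets overlap, because v has degree at least 3.

Finally, let x be the end of r on the side in question. The claim follows because R−x is connected.

Now give the strands on one side a rightward *reference direction*, and those on the other side a leftward one. Consider a switch e_{xy} with xy ∈ E(R), or (z w) with z,w on the same side. It merges distinct cycles, and it preserves their orientations if these follow the reference directions at the two cuts. If both strands lie on one cycle, and exactly one is traversed in its reference direction, the result is still one cycle.

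Choose a finite, connected, full set Ω₀ ⊆ V(R) containing the support of the given turn or permutation. Call a 2-factor *coherent* if its cycles can be oriented to follow all the reference directions on Ω₀.

We first arrange that the 2-factor is incoherent or has an odd number of cycles. If F_p is coherent with an even number of cycles, apply the given diagram.

- A turn multiplies the successor permutation by a cycle of even length. It therefore changes the parity of the number of cycles.
- The permutation gives an incoherent 2-factor. Indeed, each cycle of F_p met Ω₀ on one side only, whereas some new cycle runs rightward through strands of both sides.

Suppose now that there are at least three cycles, or that there are exactly two and the 2-factor is incoherent. Choose an edge r = xy in Ω₀ whose ends have different colours. Orient their two cycles to follow the reference directions at x and y. In the first situation, call a strand *bad* if it has a third colour. In the second, call it bad if it is traversed against its reference direction.

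The set Ω₀ contains a bad strand, say on the side of x. Choose a neighbour z ≠ x of y.

- If z is bad, apply the slide e_{xy}e_{yz}.
- Otherwise, a chain from z to the bad strand contains z′ ≈ w with w bad and z′ not bad. Apply e_{xy}(z′ w).

In both cases the first switch merges the cycles of x and y. In the first situation, the second switch absorbs a third cycle. The number of cycles drops by two, and merging preserves incoherence. In the second situation, the second switch leaves a single cycle. Repeating this step gives a Hamilton cycle. ∎

**Lemma 7.** Let R be a locally finite, A-invariant, vertex-transitive graph on Ω of degree at least 3. Then its components are 2-connected.

*Proof.* If a component C has a cut vertex, then all its vertices are cut vertices. No C−v then has a finite component, since a vertex in a smallest such component would cut off a smaller one. Each vertex lies in at least three blocks, or in a block with at least three vertices. In either case C has at least three ends.

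However, the stabilizer of C in A/⟨τ⟩ acts on C with finite vertex stabilizers and finitely many orbits. So C is quasi-isometric to a finitely generated abelian group, and it has at most two ends. ∎

### 4.3 Ladders

Fix a rung, and let O be its G̃-orbit. Choose the time origins so that both its ends have time 0. Let Σ be the finite set of strands in the one or two columns that it meets.

Define a graph M_i on Σ by joining x and y when x_i y_i ∈ O. There is one exception: in Type II with two columns, for odd i we use the edges inside fibres instead. Each M_i is regular of positive degree, and the sequence (M_i) is periodic. We call it a *ladder*.

Suppose M₀ and M₁ are contained in a bipartite graph R. Each has a perfect matching, and we take an alternating cycle or a common edge of these two matchings. Delete z₀z₁ for each of its strands z, and insert its rungs. This realizes a turn, in any prescribed component of R meeting Σ.

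**Lemma 8.** If a pair r of strands is joined by a rung in O, then there is a sequence r = r₀ ⇒ r₁ ⇒ … ⇒ r_n = r with n ≥ 1. Each r_j is joined by a rung in O and occupies the same columns as r.

*Proof.* Write r = {x,y}. By König's theorem, choose a periodic sequence of permutations μ_i of Σ with {z,μ_i z} ∈ M_i for all z, and with μ₀x = y. Let 𝓜 be the finite set of pairs ({z,μ_i z}, i), with i taken modulo an even period. In the exceptional ladder, include only even i.

For (t,i) ∈ 𝓜, put h_{i+1} = t, and put h_{l+1} = μ_l h_l for l > i. Let j > i be the first time with (h_j,j) ∈ 𝓜. This is the first return of (μ_i⁻¹t,i) to 𝓜 under the permutation (h,l) ↦ (μ_l h,l+1). So j exists, and (t,i) ↦ (h_j,j) is a permutation of 𝓜.

For i < l < j, the pairs h_l and h_{l+1} are disjoint. In the exceptional ladder this also holds at odd times, since the two strands of h_l are always in different columns.

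Modify F as follows:

- insert the rung t at time i and the rung h_j at time j;
- for i < l < j and z ∈ h_l, insert the rung from z to μ_l z at time l;
- for i < l ≤ j and z ∈ h_l, delete z_{l−1}z_l.

All degrees remain 2. The paths reverse direction only at the first rung, which forms a cap, and at the last, which forms a cup. Hence t ⇒ h_j. Now follow the cycle through (r,0) of our permutation of 𝓜. ∎

We call the two strands of h_l the *holes* at time l.

### 4.4 When F contains every longitudinal edge

Here G̃ preserves F. Let R join two strands whenever a rung joins them. Then R is vertex-transitive, of finite degree δ. Fix a component C, which is full.

**If C is 2-connected, then it is sliding.** Given adjacent edges r,t, take a cycle of C through both. Let E consist of all edges of R occupying the same columns as some edge of this cycle. Then E is finite and K-invariant, so it has minimum degree at least 2.

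Form a weighted digraph with nodes u⁻ and u⁺ for u ∈ E. Take a closed sequence from Lemma 8, and average its images under the stabilizer in G̃ of its set of columns. Reverse the sequence whenever time is reversed. All terms of the sequence lie in one orbit of this stabilizer. Doing this for each orbit in E and rescaling, we obtain weights on arrows u⁻ → v⁺ with u ⇒ v. The total weight leaving each u⁻ is 1, and so is the total entering each u⁺.

If u,v ∈ E are adjacent at a vertex of E-degree b, add an arrow u⁺ → v⁻ of weight 1/(2(b−1)). Every node now has in-weight and out-weight 1. So every arrow of positive weight lies on a directed cycle. Applying this to t⁺ → r⁻ and using (1) gives r ⇒ t.

If δ ≥ 3, then Lemmas 7 and 6 finish the proof, using a turn from a ladder if C is bipartite.

Suppose δ ≤ 2. By Lemma 4 we may assume that e_r is not realizable for some edge r of C. Take a ladder for a rung on r. A common edge u of M₀ and M₁ would realize e_u, and u is G̃-equivalent to r. So there is no common edge. It follows that C is a cycle of length 2n ≥ 4, and M₀ and M₁ induce its two perfect matchings.

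The stabilizer of C in ker φ_p is infinite cyclic. Let λ be its rightward generator. The cycles of F_p correspond to the orbits of λ on C. If we cut the strands of C in X, then the right end of x leads to the left end of λ⁻¹x.

If λ preserves both matchings, the turn with caps M₀ and cups M₁ gives a Hamilton cycle. Otherwise λ is a rotation of C through an odd number of steps, or a reflection fixing two vertices. In the reflection case, since λ commutes with K, it fixes all strands of C in one column. There are at least n of these, so n = 2.

In both cases λ has an odd number of orbits, represented by consecutive vertices x⁰,…,x^{2j} of C. The slides on the triples (x⁰,x¹,x²), (x²,x³,x⁴), … merge all the cycles.

### 4.5 When there are further longitudinal edges

In each column, let D_i be the digraph with an arc x → y whenever x ≠ y and x_i y_{i+1} is an edge. It is regular, so its components are strongly connected. Each directed cycle of D_i is a realizable permutation. Let Γ be the group generated by all these cycles. If r ⇒ t, then γr ⇒ γ′t for all γ,γ′ ∈ Γ.

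Call the Γ-orbits *bundles*. They correspond to the components of the longitudinal subgraph, which G̃ permutes transitively. So all bundles have the same size w ≥ 2. The group Γ acts independently on different bundles.

**Case A: some rung joins different bundles.**

Let R consist of all Γ-images of pairs joined by rungs. Its components are full.

An edge between two bundles is adjacent to a Γ-image of itself. So Lemma 8 and (1) give u ⇒ u for every such edge u. Every edge inside a bundle is adjacent to an edge u of this kind. Inserting u ⇒ u between the steps of Lemma 8 gives r ⇒ r for those edges too. By (1), R is sliding.

By Lemma 6(1) we may assume that R is bipartite. It then has no edges inside bundles, since these would lie in triangles. So R is a blow-up of a vertex-transitive graph, and is itself vertex-transitive. A ladder supplies a turn.

If R has degree at least 3, apply Lemmas 7 and 6. Otherwise w = 2 and a component is K₂,₂. Apply the turn, which links its two bundles, and then merge cycles using the transpositions within them.

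**Case B: no rung joins different bundles.**

A single bundle W is now full, and we work inside it. By Lemma 4 we may assume w ≥ 3. Let R be the graph on W formed by all Γ-images of rung pairs and of arcs of the D_i. It is finite, connected and vertex-transitive, and hence 2-connected.

All arcs in one component of D_i are Γ-equivalent as unordered pairs. To see this, consider x → y → z with x ≠ z. If one directed cycle contains both arcs, rotate it. Otherwise, directed cycles c and c′ through the respective arcs meet only in y. Then c′ followed by c carries {x,y} to {y,z}.

*Step 1: Either X is Hamiltonian, or each r ∈ E(R) satisfies r ⇒ t and t′ ⇒ r for some t,t′ ∈ E(R).*

**Suppose first that rungs exist.** They lie inside fibres, and Lemma 8 handles the rung pairs. Fix a rung orbit O and permutations μ_i as in Lemma 8. Choose an even common period T of (μ_i) and (D_i) such that the product of any T consecutive μ_i is the identity.

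Let x → y be an arc, say of D₀, that is not a rung pair. Insert x₀y₁ and delete x₀x₁ and y₁y₂. This creates the cap {x,y}. Move the hole at x along its rung at time 1. The holes at time 2 are then μ₁{x,u}, where u = μ₁⁻¹y.

Continue as in Lemma 8, stopping with a cup as soon as the holes form an edge of M_i. If we have not stopped, the holes are {x,u} at time T+1.

At any later time i ≡ 1 (mod T), we may move a hole from z to z′, provided z′ → z in D₀ and z′ is not a hole. To do so, replace z′_{i−1}z′_i by z′_{i−1}z_i. Making one such move per period, we can bring the holes to {y,u} by following a directed path from y to x backwards. If u lies on this path, first move the hole at u to y, and then the hole at x to u.

Since {y,u} ∈ M₁, the process stops. Hence {x,y} ⇒ t for some rung pair t. The same argument with time reversed gives t′ ⇒ {x,y}.

**Suppose next that there are no rungs.** Then we are in Type I, and all components of all D_i have the same size. By Lemma 4 we may assume that this size is at least 3. Let L(v) and L′(v) be the components of v in D₀ and D₁. By transitivity, |L(v) ∩ L′(v)| is independent of v and of the time origin.

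If v′ ∈ L(v)∖{v}, reroute the edges between times 0 and 1 along a directed path from v′ to v. This gives v₁ two left edges and v′₁ none. Similarly, if v′ ∈ L′(v)∖{v}, rerouting between times 1 and 2 gives v′₁ two right edges and v₁ none.

If the intersections have size at least 2, perform both operations with the same v,v′. We obtain r ⇒ t for an arc r in L(v) and an arc t in L′(v). Since v and the time origin are arbitrary, Γ-equivalence proves Step 1.

Now suppose the intersections have size 1. Take x → y in D_i and y → z in D_{i+1}. Directed cycles through these two arcs meet only in y, so a commutator of them is (x y z). The supports of these 3-cycles connect W. Hence Γ contains Alt(W).

The intersection graph of the sets L and L′ is bipartite with minimum degree at least 2, so it contains a cycle. The edges of this cycle are strands. Use them alternately as v and v′, and perform the rerouting in each set on the cycle. This realizes a diagram on W with n ≥ 1 caps.

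Transposing the two strands of a cap or of a cup does not change a diagram. So multiplication by Alt(W) on both sides gives every diagram on W with n caps. Cutting W divides F_p into w paths. Arrange these paths in one cycle with exactly 2n changes of direction, which is possible since 2n ≤ w. The required diagram has n caps, so X is Hamiltonian. This completes Step 1.

*Step 2: R is sliding.*

Given edges r,t, use Step 1 to choose r ⇒ t′ and r′ ⇒ t. Since Γ is transitive on W, some Γ-image of r′ is adjacent to t′, and (1) applies. The only exception is when the orbit of r′ is a perfect matching m containing t′. In that case it suffices, by (1), to find u ⇒ u′ with u,u′ ∈ E(R)∖m.

This exception requires rungs to exist. Without rungs, the components of the D_i have size at least 3, so no edge orbit is a matching.

Regard m as an involution commuting with Γ. Let c be a directed cycle through an arc x → y. Then c(mx) = my ≠ mx. So mx → my is also an arc of c, and mx is opposite x on c. In particular, m is the unique Γ-invariant perfect matching of W.

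Thus the pairs {x_i,(mx)_i} form the unique pairing within the fibres of the bundle that is respected by all perfect matchings between consecutive fibres. The stabilizer of the bundle in G̃ preserves this pairing. Hence either all rungs of O in the bundle join m-pairs, or none do. If none do, Lemma 8 gives u ⇒ u′.

If all do, then every μ_i equals m on W. Since w ≥ 3, there is an arc x → y with y ≠ mx, say in D₀. Start from the cap {x,y} as in Step 1. The holes never form an m-pair, and at time T they are {mx,y}. Move the hole at y along its rung, and insert (mx)_T(my)_{T+1}. This gives {x,y} ⇒ {mx,my}, as required.

*Step 3: Conclusion.*

Lemma 6 applies if R is not bipartite. It also applies if R is bipartite of degree at least 3, because a directed cycle of some D_i moves a vertex to the other side.

It remains to treat the case where R is an even cycle. A transposition of adjacent vertices does not preserve R. So each nonempty D_i is one of the two cyclic orientations of R. Say D₀ = c.

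If rungs exist, take a rung x₀y₀ with y = cx. At time 1, the strand y has a rung to x or to z = cy. In the first case, switch along the square x₀y₀y₁x₁. In the second, first use the matching c between times 0 and 1, and then switch along x₀y₀z₁y₁.

If there are no rungs, take any x and put y = cx. Then x₁ and y₁ have a common neighbour v at time 2. Use the perfect matching between times 1 and 2 that contains y₁v, and switch along the square x₀x₁vy₁.

In each case we realize e_{xy} followed by an element of Γ. So e_{xy} is realizable. Conjugating by powers of c realizes e_r for every edge r of R, and Lemma 4 applies. This proves Theorem 2. ∎

## 5. Completion of Theorem 1(a)

Return to the notation of Section 2. We have k = ℓq, where ℓ and the fibre size q are prime. By [15], the quotient graph on the fibres has a Hamilton cycle.

Let Q be a Sylow q-subgroup of K. It induces a group of order q on each fibre. By the Frattini argument, we may replace G and K by N_G(Q) and N_K(Q).

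Suppose the kernels of Q on the fibres are not all equal. Then they differ on two consecutive fibres of the quotient cycle, and these two fibres span K_{q,q}. Perfect matchings along the rest of the cycle give q paths, which this K_{q,q} joins into a Hamilton cycle. This argument is also used in [1].

Otherwise |Q| = q and C_K(Q) = Q, so |K| ≤ q(q−1) < p. Hence P ⊴ G. The group C = PQ ≅ Z_{pq} is normal and acts regularly on each layer.

Choose an ℓ-element g that cycles the layers, and let it act on C as multiplication by w. If w ≡ 1 modulo p or q, apply [15] to C⟨g⟩. Otherwise the order of w modulo each prime is a positive power of ℓ. In particular, ℓ divides q−1.

The element g^ℓ then fixes a vertex. So we can label the vertices by Z_ℓ × Z_{pq}, with C acting by translations and g(i,x) = (i+1,wx). Put u = w^ℓ. If u = 1, then X is a Cayley graph and [10] applies. Assume u ≠ 1.

Put S_j = {x : (0,0) ∼ (j,x)}. Then uS_j = S_j, and the edges from layer i to layer i+j have voltages wⁱS_j. A closed walk visiting each layer once lifts to a Hamilton cycle if its total voltage is a unit.

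**Case 1: the layers induce connected graphs.** If their valency is at least 3, they are Hamilton-connected by [16], and we join Hamilton paths of the layers cyclically. If their valency is 2, then u = −1 and ℓ = 2. So X has a spanning GP(pq,w) with w² = −1, which is Hamiltonian by [17].

From now on, assume that the layers induce disconnected graphs.

**Case 2: |S_j| ≥ 2 for some j ≠ 0.**

Suppose some such S_j is nonconstant modulo both p and q. Then two of its elements differ by a unit b. The walk 0, j, 2j, … has possible total voltages σ, σ+b and σ+w^j b, for some σ. These are pairwise distinct modulo each prime, so one is a unit.

We may therefore assume that each S_j with j ≠ 0 is constant modulo p or modulo q. Suppose S_j is nonconstant modulo p and S_{j′} is nonconstant modulo q. Then j′ ≠ ±j. After scaling Z_ℓ so that j = 1, the cycle

0, j′, j′−1, …, 1, j′+1, …, ℓ−1, 0

uses both kinds of step. We can adjust its voltage modulo p and modulo q independently, and so make it a unit.

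So we may write {t,t′} = {p,q}, with every S_i (i ≠ 0) constant modulo t, and with S_j nonconstant modulo t′. Let X′ be the quotient obtained by reducing the second coordinate modulo t. Let *class i* consist of the edges between layers differing by ±i.

No single class connects X′. This is clear for class 0. It is also clear when ℓ = 2, since class 1 is then a matching. For odd ℓ, i ≠ 0 and x ∈ S_i, we have

(wⁱ−1) · x(1+wⁱ+…+w^{(ℓ−1)i}) = (uⁱ−1)x ≡ 0 (mod t).

So the cycle on the layers has voltage zero modulo t.

In particular, class j has t components, which C permutes cyclically. One further class connects them. By [15], the union of these two classes is Hamiltonian or is the Petersen graph. A Hamilton cycle in it must use class j. An edge of that class has two choices of voltage modulo t′, so the cycle lifts to a Hamilton cycle of X.

In the Petersen case, ℓ = 2 and q = 5. Since the layers are disconnected, S₀ ≡ 0 (mod p). After relabelling, X contains the spanning graph on vertices o(a,y) and n(a,y), with (a,y) ∈ Z₅ × Z_p, whose edges are

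o(a,y) ∼ o(a±1,y), n(a,y) ∼ n(a±2,y), o(a,y) ∼ n(a,y), o(a,y) ∼ n(a,y+1).

For each a, the last two kinds of edge form a cycle Z_a of length 2p. Write ⇝ for a Hamilton path of one Z_a between two adjacent vertices. Replace the segment n(3,0), o(3,0), n(3,1), o(3,1) of Z₃ by

n(3,0), n(1,0) ⇝ o(1,0), o(0,0) ⇝ n(0,1), n(3,1), o(3,0), o(4,0) ⇝ n(4,1), n(2,1) ⇝ o(2,1), o(3,1).

This gives a Hamilton cycle of X.

**Case 3: |S_j| ≤ 1 for all j ≠ 0.** Write {t,t′} = {p,q} with u ≢ 1 (mod t′). All voltages between layers are fixed by u, so they vanish modulo t′. Since X is connected and the layers are not, S₀ generates the subgroup of C of order t′.

Connectivity now excludes ℓ = 2. So u has odd order at least 3 modulo t′, and |S₀| ≥ 3. By [16], the orbits of the subgroup of order t′ induce Hamilton-connected graphs. The quotient on these orbits has odd order ℓt and is Hamiltonian by [15]. Joining Hamilton paths of the orbits along a Hamilton cycle of the quotient completes the proof of Theorem 1. ∎
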